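\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}

\title{Maximal Rank for Sections of Curves via Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C_1, \ldots, C_n \subset \pp^r$ be general Brill--Noether curves, and let
$H$ be a general hyperplane. Larson's \emph{Hyperplane Maximal Rank Theorem}
says that $(C_1 \cup \cdots \cup C_n) \cap H$ imposes as many conditions as
possible on forms of degree $m$, unless $m = 2$ and one of the curves is special.

We give a short proof of this theorem. The idea is to bound the Hilbert
function not only of the sections, but also of cones over them. An induction on
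the degree then eliminates the curves, and leaves an elementary estimate for a
union of linear spaces.
\end{abstract}

\section{Introduction}

Fix integers $r \geq 3$, $g \geq 0$ and $d$ with
\[\rho(d, g, r) := g - (r + 1)(g + r - d) \geq 0.\]
By classical Brill--Noether theory \cite{gh, gie, fl, eh1, eh2}, the space of
nondegenerate degree $d$ maps from smooth complex curves of genus $g$ to $\pp^r$
has exactly one component dominating $M_g$. Its general member is an embedding,
whose image $C$ satisfies
\begin{equation} \label{petri}
H^1(T_{\pp^r}|_C) = 0.
\end{equation}
Following Larson, we call the curves in the corresponding component of the
Hilbert scheme \emph{Brill--Noether curves}, or \emph{BN-curves}.

The Hilbert function of a general BN-curve is given by the Maximal Rank
Conjecture, which Larson proved in \cite{mrc}. One input to that proof is the
following theorem on hyperplane sections, the main result of \cite{hyp}.
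The purpose of this paper is to give a simpler proof of it.

\begin{thm}[Hyperplane Maximal Rank Theorem] \label{main}
Let $C_1, \ldots, C_n \subset \pp^r$ be independently general BN-curves, with
$C_i$ of degree $d_i$ and genus $g_i$. Let $H$ be a general hyperplane, and let
$m \geq 1$. If $m = 2$, assume that $d_i \geq g_i + r$ for every $i$. Then
\[H^0(\oo_H(m)) \to H^0(\oo_{(C_1 \cup \cdots \cup C_n) \cap H}(m))\]
is injective or surjective.
\end{thm}

(For $r \leq 2$ the statement is trivial, because $H$ is a point or a line.)

For a subset $X \subset H$, write $h_X(m)$ for the codimension in
$H^0(\oo_H(m))$ of the space of forms vanishing on $X$, and put
\[N = \dim H^0(\oo_H(m)) = \binom{m + r - 1}{m}.\]
Theorem~\ref{main} then says that $h_X(m) \geq \min(N, \sum d_i)$ when $X$ is the
union of the sections. We will prove a more general inequality, which is better
suited to induction. Given a tuple $\Gamma = (p_1, \ldots, p_d)$ of points of
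$H$, define
\[K_j(\Gamma) = \bigcup_{i = 1}^d \langle p_1, \ldots, p_j, p_i \rangle,\]
where the brackets denote linear span. This is the cone over $\Gamma$ whose
vertex is spanned by the first $j$ points; in particular $K_0(\Gamma) = \Gamma$.

\begin{thm} \label{cones}
Let $C_1, \ldots, C_n$ be independently general BN-curves of degrees $d_i$ and
genera $g_i$, let $H$ be a general hyperplane, and let $\Gamma_i$ be an ordering
of $C_i \cap H$. For integers $0 \leq j_i \leq r - 1$, put
$X = K_{j_1}(\Gamma_1) \cup \cdots \cup K_{j_n}(\Gamma_n)$. Then
\[h_X(m) \geq \min\Big(N, \ \sum_i (d_i + e j_i)\Big)\]
in each of the following situations:
\begin{itemize}
\item $m \geq 3$ and $e = r$;
\item $m = 2$ and $e = 1$, and $d_i \geq g_i + r$ for every $i$.
\end{itemize}
\end{thm}

The proof rests on one geometric observation. The section of a BN-curve of degree
greater than $r$ can be specialized to the section $\Gamma$ of a smaller
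BN-curve, together with $b$ further points, where $b = 1$ or $b = r$; and
\emph{these points may be placed anywhere on the cone over $\Gamma$ from one of
its own points}. Placed well, each new point imposes a new condition, until the
conditions imposed by the whole cone are used up. The same applies to $K_j$, with
$K_{j + 1}$ in the role of the cone. Schematically,
\[h(K_j \text{ in degree } d) \ \geq \
\min\big(h(K_j \text{ in degree } d - b) + b, \ \
h(K_{j + 1} \text{ in degree } d - b)\big).\]
This reduces Theorem~\ref{cones} to rational normal curves, whose sections are
general points. What remains is a statement about linear spaces, and it is easy
because the required bound is far from sharp.

The proof in \cite{hyp}, which is the only earlier proof of Theorem~\ref{main}
that we know, applies the method of Hirschowitz \cite{mrat} to the curves
themselves. It therefore has to construct several families of reducible BN-curves
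with a component of prescribed degree in a hyperplane, control their normal
bundles, and solve a system of inequalities for the degrees. Its base case
$r = 3$ relies on the description of plane sections of space curves in
\cite{quadrics}. We need none of these steps. We do use Hirschowitz's method, but
only once, and only for linear spaces. Apart from basic deformation theory, our
inputs are the classical facts recalled above and the monodromy theorem for
hyperplane sections. Special cases of Theorem~\ref{main}, for one curve whose
genus is small compared with its degree, are also treated by Ballico
\cite{bweb, btree}. The supplementary theorems of \cite{hyp}, on adding a section
to an arbitrary subscheme when $r \in \{3, 4\}$, are not considered here.

The paper is organized as follows. Section~\ref{sec:spec} constructs the
specialization described above. Section~\ref{sec:base} proves Theorem~\ref{cones}
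for rational normal curves. Section~\ref{sec:ind} carries out the induction on
the degree and deduces Theorem~\ref{main}.

\medskip

\textit{Notational Convention}: We work over $\cc$. As all hyperplanes are
projectively equivalent, we fix $H \simeq \pp^{r - 1}$ and let the curves vary.
A pair $(d, g)$ is \emph{nonspecial} if $d \geq g + r$.

\section{Some Specialization Lemmas \label{sec:spec}}

In this section, we produce limits of hyperplane sections of BN-curves. For
$\rho(d, g, r) \geq 0$, let
\[Z_{d, g} \subset H^d\]
be the closure of the set of all orderings of $C \cap H$, where $C$ runs over the
smooth nondegenerate BN-curves of degree $d$ and genus $g$ that are transverse to
$H$.

\begin{lm} \label{irr}
The variety $Z_{d, g}$ is irreducible, and the first $r$ points of its general
member span $H$. Moreover, $Z_{r, 0} = H^r$.
\end{lm}
\begin{proof}
For a nondegenerate irreducible curve, the monodromy group of a general
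hyperplane section is the full symmetric group, and any $r$ points of the section
are linearly independent \cite[Chapter~III, \S 1]{acgh}. So the triples
consisting of a smooth nondegenerate BN-curve, a transverse hyperplane, and an
ordering of their intersection form an irreducible variety. The action of
$\mathrm{GL}_{r + 1}$ makes this variety a Zariski-locally trivial bundle over the
space of hyperplanes. Its fiber over $H$ is therefore irreducible, which gives
the first sentence. The second follows because $Z_{r, 0}$ is invariant under
$\operatorname{Aut} H$, which is transitive on linearly independent $r$-tuples.
\end{proof}

The next lemma is standard. Attaching secant rational curves goes back to Sernesi
\cite{ser} and Hartshorne--Hirschowitz \cite{hh}, and is also the starting point
of \cite{hyp}. We include the proof by restricted tangent bundles, as in
\cite[Section~2]{rbn}.

\begin{lm} \label{glue}
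Let $C$ be a general BN-curve of degree $d$ and genus $g$. Let $D$ be a curve
transverse to $H$, and $S \subset (C \cap D) \smallsetminus H$ a set of
$k \geq 1$ points. Suppose that either $D$ is a line and $k \leq 2$, or $D$ is a
rational normal curve of degree $r$ and $k \leq r + 2$. Then, in any order,
\[(C \cap H, \ D \cap H) \in Z_{d + \deg D, \, g + k - 1}.\]
\end{lm}
\begin{proof}
Glue $C$ and $D$ along $S$ to form a nodal curve of genus $g + k - 1$, and let $f$
be its natural map to $\pp^r$. There is an exact sequence
\[0 \to T_{\pp^r}|_D(-S) \to f^* T_{\pp^r} \to T_{\pp^r}|_C \to 0.\]
The bundle $T_{\pp^r}|_D$ is $\oo_{\pp^1}(2) \oplus \oo_{\pp^1}(1)^{\oplus (r - 1)}$
for a line, and $\oo_{\pp^1}(r + 1)^{\oplus r}$ for a rational normal curve.
Together with \eqref{petri}, this gives $H^1(f^* T_{\pp^r}) = 0$. Hence $f$ extends
over a versal deformation of its source. It is thus a limit of nondegenerate maps
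from curves of general moduli, and so of general BN-curves. Finally, $f^* H$ is a
reduced divisor supported at smooth points, and is the limit of their hyperplane
sections.
\end{proof}

We now come to the main observation. When two of the $r + 2$ points of attachment
collide, the rational normal curve breaks into $r$ concurrent secant lines, and
these can then be pushed into $H$.

\begin{lm} \label{key}
Let $\Gamma \in Z_{d, g}$ be general, let $p$ be a point of $\Gamma$, and let
\[(b, c) \in \{(1, 0), \ (1, 1), \ (r, r + 1)\}.\]
If each of $x_1, \ldots, x_b$ lies on a line joining $p$ to another point of
$\Gamma$, then
\[(\Gamma, x_1, \ldots, x_b) \in Z_{d + b, \, g + c}.\]
\end{lm}
\begin{proof}
Write $\Gamma = C \cap H$. For $a \in C \smallsetminus H$, let $\pi_a$ be the
projection from $a$ to $H$. We first show that
\begin{equation} \label{star}
(\Gamma, \pi_a(q_1), \ldots, \pi_a(q_b)) \in Z_{d + b, \, g + c}
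\quad \text{for all } q_1, \ldots, q_b \in C \smallsetminus \{a\}.
\end{equation}
As $Z_{d + b, g + c}$ is closed, we may take $a, q_1, \ldots, q_b$ general on $C$.
If $b = 1$, apply Lemma~\ref{glue} to the line $\langle a, q_1 \rangle$, with
$S = \{a\}$ or $S = \{a, q_1\}$.

If $b = r$, choose coordinates in which $a, q_1, \ldots, q_r$ are the coordinate
points $[e_0], [e_1], \ldots, [e_r]$. Let
$a' = [1 : \epsilon_1 : \cdots : \epsilon_r] \neq a$ be a point of $C$ close to
$a$. All the $\epsilon_i$ are nonzero, since $C$ is nondegenerate. The rational
normal curve $D$ parametrized by
\[\phi(t) = \left[1 : \frac{\epsilon_1 t}{t - 1} : \frac{\epsilon_2 t}{t - 2} :
\cdots : \frac{\epsilon_r t}{t - r}\right]\]
passes through $a, q_1, \ldots, q_r, a'$, at $t = 0, 1, \ldots, r, \infty$. As
$a' \to a$, we have
\[\phi(i + i \epsilon_i / \lambda) \to [e_0 + \lambda e_i] \qquad (1 \leq i \leq r),\]
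locally uniformly in $\lambda \in \cc^*$. The right side parametrizes the line
$\langle a, q_i \rangle$, which crosses $H$ transversely at
$\pi_a(q_i) \neq a, q_i$. So $D \cap H$ contains a point tending to $\pi_a(q_i)$.
These $r$ limits are distinct and $\deg D = r$, so we have found all of
$D \cap H$, and the intersection is transverse. Applying Lemma~\ref{glue} to $D$
and letting $a' \to a$ proves \eqref{star}.

Next we move $a$ to $p$. Let $z$ be a linear form defining $H$. By transversality,
near each $u \in \Gamma$ we can parametrize $C$ as $s \mapsto [v_u(s)]$, where
$v_u(s) \in \cc^{r + 1}$ satisfies $[v_u(0)] = u$ and $z(v_u(s)) = s$. Using
closedness again, we may assume that no $x_i$ equals $p$. Then
$x_i = [v_{u_i}(0) - \lambda_i v_p(0)]$ for some
$u_i \in \Gamma \smallsetminus \{p\}$ and $\lambda_i \in \cc$. For small
$s \neq 0$, take $a = [v_p(s)]$ and $q_i = [v_{u_i}(\lambda_i s)]$ in
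\eqref{star}. Then
\[\pi_a(q_i) = [v_{u_i}(\lambda_i s) - \lambda_i v_p(s)],\]
which tends to $x_i$ as $s \to 0$.
\end{proof}

We will also use two facts from linear algebra. The first allows us to prove a
lower bound for general tuples by proving it for any specialization.

\begin{lm} \label{semi}
For $X = \bigcup_i K_{j_i}(\Gamma_i)$, the number $h_X(m)$ is a lower
semicontinuous function of $(\Gamma_1, \ldots, \Gamma_n) \in \prod_i H^{d_i}$.
\end{lm}
\begin{proof}
A form $F$ vanishes on $K_j([v_1], \ldots, [v_d])$ exactly when, for every $i$,
the polynomial $F(\lambda_1 v_1 + \cdots + \lambda_j v_j + \lambda_0 v_i)$ in
$\lambda_0, \ldots, \lambda_j$ is zero. So $h_X(m)$ is the rank of a matrix whose
entries are polynomials in the coordinates of the points.
\end{proof}

\begin{lm} \label{greedy}
Let $X, Y \subset H$ with $Y$ nonempty, and let $b \geq 0$. There are points
$y_1, \ldots, y_b \in Y$ with
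\[h_{X \cup \{y_1, \ldots, y_b\}}(m) \geq \min\big(h_X(m) + b, \ h_{X \cup Y}(m)\big).\]
In particular, adding $b$ general points of $H$ raises $h_X(m)$ to
$\min(N, h_X(m) + b)$.
\end{lm}
\begin{proof}
Choose the points one at a time. If some form of degree $m$ vanishes on $X$ and
at the points chosen so far, but not on $Y$, choose the next point where that form
is nonzero. Otherwise the value $h_{X \cup Y}(m)$ has been reached.
\end{proof}

\section{The Case of Rational Normal Curves \label{sec:base}}

In this section, we prove Theorem~\ref{cones} when every $d_i$ equals $r$. By
Lemma~\ref{irr}, the $\Gamma_i$ are then independently general $r$-tuples of
points in $H \simeq \pp^{r - 1}$. No curves are involved, and we allow $r = 2$ for
the sake of induction. Throughout the section, $0 \leq j_i \leq r - 1$ and
\[X = K_{j_1}(\Gamma_1) \cup \cdots \cup K_{j_n}(\Gamma_n), \qquad
J = j_1 + \cdots + j_n.\]

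For quadrics, we use the familiar remark that a quadric containing enough lines
through a point is singular there; compare \cite[Section~4]{ccg} and
\cite[Section~3]{btree}.

\begin{lm} \label{quad}
If $m = 2$ and $J \geq 1$, then $h_X(2) \geq \min(N, \ rn + J + r - 2)$.
\end{lm}
\begin{proof}
Let $p$ be one of the first $j_i$ points of $\Gamma_i$. The lines joining $p$ to
the other points of $\Gamma_i$ lie in $X$ and span $H$. A quadric containing $X$
is therefore singular at $J$ general points, and it passes through $rn - J$
further general points. If $J \geq r$, there is no such quadric. If
$J \leq r - 1$, the singular points impose
\[r + (r - 1) + \cdots + (r - J + 1) \geq r + 2(J - 1)\]
conditions. Each of the other $rn - J$ points imposes one more, as long as any
quadric remains.
\end{proof}

In higher degree we apply Hirschowitz's method \cite{mrat}. The spare $r - 2$ in
Lemma~\ref{quad} will absorb the only rounding error.

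\begin{prop} \label{base}
If $m \geq 3$, then $h_X(m) \geq \min(N, w)$, where $w = r(n + J)$.
\end{prop}
\begin{proof}
We use induction on $r + m$. A cone with $j_i = 0$ consists of $r$ general points,
and may be discarded by Lemma~\ref{greedy}. If some $j_i = r - 1$, then $X = H$.
So we may assume that $n \geq 1$ and $1 \leq j_i \leq r - 2$ for all $i$; in
particular $r \geq 3$.

Fix a hyperplane $H' \subset H$, with equation $z = 0$. Then $N = N' + N''$, where
\[N' = \dim H^0(\oo_H(m - 1)), \qquad
N'' = \dim H^0(\oo_{H'}(m)) = \frac{r - 1}{m} \cdot N'.\]
Let $0 \leq k \leq n - 1$, and put $t_k = (r - 1)(J + k)$. Specialize the first
$r - 1$ points of each of $\Gamma_1, \ldots, \Gamma_k$ to general points of $H'$.
Let $T$ be the intersection of the specialized $X$ with $H'$, and $R$ the union of
its components not contained in $H'$. Writing $\Gamma_i = (p_1, \ldots, p_r)$ and
$j = j_i$, the $i$th cone contributes as follows.
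\begin{itemize}
\item If $i \leq k$, then $T$ contains $K_j(p_1, \ldots, p_{r - 1})$. Also $R$
contains $\langle p_1, \ldots, p_j, p_r \rangle$, which is a general $j$-plane in
$H$, and so contains $j + 1$ general points.
\item If $i > k$, then $T$ contains $K_{j - 1}(p_2', \ldots, p_r')$, where the
$p_l' = \langle p_1, p_l \rangle \cap H'$ are general points of $H'$. Also $R$
contains all of $K_j(\Gamma_i)$.
\end{itemize}
Thus $T$ contains $n$ independently general cones in $H'$, whose indices add up to
$J - (n - k)$. By induction,
\begin{equation} \label{trace}
h_T(m) \geq \min(N'', t_k).
\end{equation}
The cones with $i > k$ have indices adding up to some $J' \geq 1$. On forms of
degree $m - 1$, they impose at least $\min(N', \ r(n - k) + J' + r - 2)$
conditions. This is Lemma~\ref{quad} if $m = 3$, and follows by induction if
$m \geq 4$, since $rJ' \geq J' + r - 2$. Adding the $J - J' + k$ general points
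coming from $i \leq k$, and noting that $r(n - k) + J + k = w - t_k$, we get
\[h_R(m - 1) \geq \min(N', \ w - t_k + r - 2).\]
A form vanishing on the specialized $X$ restricts to a form on $H'$ vanishing on
$T$. If the restriction is zero, the form is $z$ times a form vanishing on $R$.
By Lemma~\ref{semi}, we conclude that
\begin{equation} \label{horace}
h_X(m) \geq h_T(m) + h_R(m - 1) \geq \min(N'', t_k) + \min(N', \ w - t_k + r - 2).
\end{equation}
It remains to choose $k$.

Suppose that $N'' \leq t_0$, and take $k = 0$. By \eqref{trace}, no nonzero form of
degree at most $m$ on $H'$ vanishes on $X \cap H'$. No component of $X$ lies in
$H'$, so a nonzero form of degree $m$ vanishing on $X$ would give such a form,
after dividing by the largest possible power of $z$. Hence $h_X(m) = N$.

Suppose that $t_0 < N'' \leq t_{n - 1}$. The $t_k$ increase in steps of $r - 1$, so
we can choose $k$ with $N'' \leq t_k \leq N'' + r - 2$. Then \eqref{horace} gives
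$h_X(m) \geq N'' + \min(N', w - N'') = \min(N, w)$.

Finally, suppose that $t_{n - 1} < N''$, that is, $J + n - 1 < N'/m$. Since
$N' \geq \binom{r + 1}{2} \geq 2r$, we have
\[w - t_{n - 1} = r + (J + n - 1) < \frac{N'}{2} + \frac{N'}{m} < N'.\]
So \eqref{horace} with $k = n - 1$ gives $h_X(m) \geq w$.
\end{proof}

\begin{rem}
Proposition~\ref{base} fails for $m = 2$ and $r \geq 3$: a single cone $K_1$
consists of $r - 1$ concurrent lines, and imposes only $2r - 1$ conditions on
quadrics. This matches the first exception to maximal rank, namely the $2r$ points
of a section of a canonical curve. See \cite[Section~4]{hyp} for further
exceptions.
\end{rem}

\section{The Induction on the Degree \label{sec:ind}}

In this section, we use Lemma~\ref{key} to reduce the general case to the one just
treated.

\begin{proof}[Proof of Theorem~\ref{cones}]
Put $w = \sum (d_i + e j_i)$. By Lemmas~\ref{irr} and~\ref{semi}, it suffices to
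find one point of $\prod Z_{d_i, g_i}$ at which $h_X(m) \geq \min(N, w)$. We use
induction on $\sum d_i$, for all choices of the $j_i$ at once.

The condition $\rho \geq 0$ forces $d_i \geq r$, with equality only if $g_i = 0$.
Suppose first that every $d_i = r$. For $m \geq 3$, the claim is
Proposition~\ref{base}. For $m = 2$, it follows from Lemma~\ref{quad} if some
$j_i$ is positive, and from Lemma~\ref{greedy} otherwise.

We may now assume that $d_1 > r$, and we write $(d, g, j) = (d_1, g_1, j_1)$. If
$j = r - 1$, then $X = H$ by Lemma~\ref{irr}, so assume that $j \leq r - 2$. Set
\[(b, c) = \begin{cases}
(1, 0) & \text{if $d > g + r$;} \\
(1, 1) & \text{if $d = g + r$;} \\
(r, r + 1) & \text{if $d < g + r$.}
\end{cases}\]
In the first two cases, $g - c \geq 0$ and $(d - b, g - c)$ is nonspecial. The
third case occurs only for $m \geq 3$; there $\rho(d, g, r) \geq 0$ gives
$g \geq r + 1$, and $\rho(d - b, g - c, r) = \rho(d, g, r)$. So in all cases
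$b \leq e$, and the inductive hypothesis applies with $(d - b, g - c)$ in place of
$(d, g)$.

Let $\Gamma = (p_1, \ldots, p_{d - b}) \in Z_{d - b, g - c}$ and
$\Gamma_2, \ldots, \Gamma_n$ be independently general, and put
\[X' = K_j(\Gamma) \cup \bigcup_{i \geq 2} K_{j_i}(\Gamma_i), \qquad
Y = K_{j + 1}(\Gamma).\]
Note that $Y \supset K_j(\Gamma)$. The inductive hypothesis, applied with the
indices $j$ and $j + 1$, gives
\[h_{X'}(m) \geq \min(N, w - b) \quad \text{and} \quad
h_{X' \cup Y}(m) \geq \min(N, w - b + e) \geq \min(N, w).\]
By Lemma~\ref{greedy}, there are points $y_1, \ldots, y_b \in Y$ with
\[h_{X' \cup \{y_1, \ldots, y_b\}}(m) \geq \min(N, w).\]
Each $y_l$ lies in $\langle p_1, \ldots, p_j, p_{j + 1}, p_i \rangle$ for some
$i \neq j + 1$. Hence it lies in $\langle p_1, \ldots, p_j, x_l \rangle$ for some
point $x_l$ of the line $\langle p_{j + 1}, p_i \rangle$. By Lemma~\ref{key} with
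$p = p_{j + 1}$, the tuple
\[\Gamma_1 = (\Gamma, x_1, \ldots, x_b)\]
belongs to $Z_{d, g}$. Its cone $K_j(\Gamma_1)$ contains $K_j(\Gamma)$ and all the
$y_l$. For this $\Gamma_1$ we therefore have
$X \supset X' \cup \{y_1, \ldots, y_b\}$, and so $h_X(m) \geq \min(N, w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $m = 1$, the restriction map is injective, because $C_1 \cap H$ spans $H$. If
$m \geq 2$, take every $j_i = 0$ in Theorem~\ref{cones}. The restriction map has
source of dimension $N$, target of dimension $\sum d_i$, and rank at least
$\min(N, \sum d_i)$.
\end{proof}

\end{document}
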